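\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Op}{\mathcal O}
\newcommand{\Pb}{\mathcal S}
\newcommand{\Sh}{\widehat{\mathcal C}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\pcat}{\mathrm{pCat}_c}
\newcommand{\pecat}{\mathrm{peCat}_c(\C)}
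\newcommand{\rcat}{\mathrm{rCat}/\!/\C}
\newcommand{\hcon}{\mathrm{jrCat}/\!/_{\!h}\,\C}
\newcommand{\prb}{\mathrm{Prb}_{\Pb}(\C)}
\newcommand{\Smooth}{\mathrm{Smooth}_p}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}

\begin{document}
\title[The groupoid--pseudogroup correspondence]{The groupoid--pseudogroup correspondence\\ without the \'etale hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cockett and Garner identified the source-\'etale partite internal categories in a join restriction category $\C$ with local glueings with the join restriction categories hyperconnected over $\C$. We remove both the \'etale and the glueing hypothesis, by replacing partial sections with families of partial sections parametrised by a class of maps called \emph{probes}. For every join restriction category, this gives an equivalence covering all partite internal categories and all cofunctors. When the probes are invertible we recover the Cockett--Garner equivalence, and find that it holds if and only if $\C$ has local glueings. When the parameters are Euclidean, we obtain an equivalence for Lie groupoids and their comorphisms.

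We also show that a single real parameter determines a Lie groupoid: the category of Lie groupoids and comorphisms embeds fully into that of abstract complete pseudogroups under the pseudogroup of the real line. With no parameter, this is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A local homeomorphism $A\to X$ can be rebuilt from its sheaf of partial sections, because exactly one germ of a section passes through each point of $A$. For a submersion of manifolds this breaks down: many germs pass through each point, and the sheaf forgets which of them meet. What remains true is that $A$ can be rebuilt from \emph{families} of partial sections, that is, from partial maps $\R^n\times X\rightharpoonup A$ over $X$, so long as one remembers how to substitute functions for the parameters.

The first of these facts lies behind the correspondence between \'etale groupoids and complete pseudogroups~\cite{Res,LL}. Its most general form is due to Cockett and Garner~\cite[\S5]{CG}. For a join restriction category $\C$ with local glueings, they prove an equivalence
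\begin{equation}\label{eq:CG}
\pecat\simeq\hcon
\end{equation}
between source-\'etale partite internal categories in $\C$, with cofunctors as maps, and join restriction categories with a hyperconnected functor to $\C$. This has since been used to compute limits of \'etale groupoids~\cite{Tay}, and there are related results for monads~\cite{GRW} and for semicategories~\cite{BJK}. In all of these, the geometric side of the correspondence is \'etale. The restriction is built into the method: the Lie groups $\R$ and $\R^2$, being isomorphic as abstract groups, have the same pseudogroup of partial bisections.

In this paper we build a correspondence on the second fact. It goes beyond~\eqref{eq:CG} in three ways.

\textbf{Arbitrary source maps}. We fix a class $\Pb$ of total maps in $\C$, called \emph{probes}, and regard a partial lifting of a probe through a source map as a family of partial sections. Such families form a join restriction category hyperconnected over $\C$. This category has some \emph{basic} objects, one for each component, and its other objects are cartesian lifts of probes into these. We call such a structure a \emph{complete probed category}. When the probes are the isomorphisms, it is just an object of $\hcon$.

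\textbf{Arbitrary base}. We assume no glueings in $\C$. Instead we construct objects of arrows as sheaves on $\C$, and afterwards determine when they are representable. The general result is the following one (Theorem~\ref{thm:main}).

\begin{Thm*}
Let $\C$ be a join restriction category and $\Pb$ a stable class of probes. There is a Galois adjunction $\Psi\dashv\Phi$ between probed categories over $\C$ and partite categories whose objects of arrows are sheaves on $\C$. It restricts to an equivalence between the complete probed categories and the partite categories whose source maps are colimits of partial probes.
\end{Thm*}

Invertible probes give back~\eqref{eq:CG}, and show that local glueings are necessary for it as well as sufficient (Corollary~\ref{cor:etale}). Euclidean probes give an equivalence for Lie groupoids (Corollary~\ref{cor:lie}). The largest class of probes consists of the \emph{carrable} maps, those with pullbacks along all total maps, and for this class we obtain (Theorem~\ref{thm:all}):

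\begin{Thm*}
For every join restriction category $\C$, the category of all partite internal categories and cofunctors in $\C$ is equivalent to the category of complete probed categories with generic maps, the probes being the carrable maps.
\end{Thm*}

\textbf{Fewest parameters}. These results use more structure than a pseudogroup, and one may ask how much of it is needed. For a Lie groupoid $G$, let $B(G)$ be the inverse monoid of partial bisections of the product of $G$ with the pair groupoid of $\R$. It receives a homomorphism from the monoid $\I(\R)$ of partial diffeomorphisms of $\R$. We put no topology on $B(G)$, and do not record its action on a manifold. Nonetheless (Theorem~\ref{thm:rigid}):

\begin{Thm*}
The functor $B$ is a full and faithful embedding of the category of Lie groupoids and comorphisms into the category of join inverse monoids under $\I(\R)$.
\end{Thm*}

The example of $\R$ and $\R^2$ shows that one parameter is the least possible. We do not have a description of the image of $B$ in terms of the monoid alone; our intrinsic description of Lie groupoids uses all of the spaces $\R^n$.

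Several of our ideas come from elsewhere. The shape of the adjunction is that of~\cite{CG}. With carrable probes, $\Phi$ is a partial-map version of B\'enabou's externalisation of an internal category, and the condition of having generic maps is modelled on his characterisation of small fibrations; see~\cite{Str}. Our theorem thus interpolates between that result and~\eqref{eq:CG}, with cofunctors as the maps throughout. Fibrations of restriction categories are studied in~\cite{CCGP}, sheaves on join restriction categories in~\cite{Lin}, and glueings in~\cite{Gra}. Families of bisections serve as charts in the construction of holonomy groupoids~\cite{AS}, and open groupoids have been approached through quantales in~\cite{PR}. The closest earlier result on Lie groupoids known to us is that of Schmeding and Wockel~\cite[Theorem~B]{SW}. It recovers a locally trivial Banach--Lie groupoid over a fixed compact connected base, with a global bisection through each arrow, from its \emph{Lie group} of bisections together with an action and a subgroup. Our last theorem is finite-dimensional, but needs none of these hypotheses, allows the base to vary, and assumes no regularity of homomorphisms. Its proof borrows the use of flat functions from the nonlinear Peetre theorem~\cite[\S19]{KMS}.

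The paper is organised as follows. Section~\ref{sec:back} collects background, and Section~\ref{sec:probes} introduces probed categories. In Section~\ref{sec:main} we construct the adjunction and find its fixpoints. Section~\ref{sec:rep} decides when the resulting categories are internal to $\C$, and Section~\ref{sec:gpd} when they are groupoids. Section~\ref{sec:lie} proves the embedding theorem for Lie groupoids.

\section{Background}\label{sec:back}

We fix two Grothendieck universes, of \emph{small} and of \emph{large} sets. The base category $\C$ is locally small. All other categories, sets of components and values of sheaves may be large.

\subsection{Restriction categories}
We follow~\cite[\S\S2--3]{CG}. A \emph{restriction category} assigns to each $f\colon X\to Y$ a map $\bar f\colon X\to X$, in such a way that
\[
f\bar f=f,\qquad \bar f\bar g=\bar g\bar f,\qquad \ol{g\bar f}=\bar g\bar f,\qquad \bar gf=f\,\ol{gf}
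\]
whenever these make sense. The maps $\bar f$ on $X$ form the meet-semilattice $\Op(X)$ of \emph{restriction idempotents}, and $f$ is \emph{total} if $\bar f=1$. We have $\ol{gf}=\ol{\bar gf}\leqslant\bar f$, with equality when $g$ is total; here $f\leqslant g$ means that $f=g\bar f$. Parallel maps are \emph{compatible} if $f\bar g=g\bar f$. In a \emph{join restriction category}, compatible families have joins which are preserved by precomposition. They are then also preserved by postcomposition and by restriction, and each $\Op(X)$ is a frame. Examples are $\mathrm{Top}_p$, $\mathrm{Loc}_p$, $\mathrm{Sch}_p$ and $\Smooth$, the categories of spaces, locales, schemes and (not necessarily Hausdorff) manifolds, with maps defined on open parts.

A \emph{partial isomorphism} is a map $f$ for which there is $f^*$ with $f^*f=\bar f$ and $ff^*=\ol{f^*}$. A \emph{local homeomorphism} is a total join of partial isomorphisms. A \emph{local atlas} on $X$ is a small family $\varphi_{mn}\in\Op(X)$ with $\varphi_{mn}=\varphi_{nm}$ and $\varphi_{np}\varphi_{mn}\leqslant\varphi_{mp}$. A \emph{glueing} of it is a local homeomorphism $\bigvee p_n\colon A\to X$, where the $p_n$ are partial isomorphisms with $p_np_m^*=\varphi_{mn}$. If every local atlas has a glueing, the category \emph{has local glueings}.

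From now on, $\C$ is an arbitrary join restriction category. The objects of $\rcat$ are restriction functors $P\colon\A\to\C$, that is, functors preserving $f\mapsto\bar f$. A map from $P$ to $Q\colon\B\to\C$ is a restriction functor $F\colon\A\to\B$ with a natural transformation $\alpha\colon QF\Rightarrow P$ having total components. We call $P$ \emph{hyperconnected} if each $\Op(a)\to\Op(Pa)$ is invertible. The full subcategory $\hcon$ comprises the hyperconnected $P$ for which $\A$ is a locally small join restriction category.

\subsection{Sheaves}
Consider the category whose objects are pairs $(X,e)$ with $e\in\Op(X)$, and whose maps $(X,e)\to(Y,d)$ are the $f\colon X\to Y$ with $\bar f=e$ and $df=f$. The families $\{e_n\colon(X,e_n)\to(X,e)\}$ with $\bigvee e_n=e$ are stable under pullback and composition, and so generate a Grothendieck topology. We write $\Sh$ for its topos of sheaves (cf.~\cite{Lin}).

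The existence of joins makes each representable a sheaf. We write $X|e$ for the one at $(X,e)$, and $X$ for $X|1$. Thus a map $f\colon X\to Y$ of $\C$ is the same as a sheaf map $X|\bar f\to Y$, and a square of total maps is a pullback in $\C$ just when it is one in $\Sh$. A subsheaf is \emph{open} if its inverse image under any map from an $X|e$ has the form $X|e'$.

We use freely that colimits in a topos are stable under pullback and that equivalence relations are effective~\cite{MM}. We write $x\in E$ for a generalised element $x\colon X|e\to E$, and say that a property of $x$ holds \emph{locally} if it holds on each member of a cover of $X|e$. Every element of a colimit comes locally from one of the coprojections.

\begin{Lemma}\label{lem:sheafify}
For each $X\in\C$, the operation which sends a presheaf $E$ to the presheaf $e\mapsto E(X,e)$ on the frame $\Op(X)$ commutes with sheafification.
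\end{Lemma}
\begin{proof}
Sheafification is the plus construction applied twice. The value $E^+(X,e)$ is the colimit, over covers $e=\bigvee e_n$, of the sets of families $x_n\in E(X,e_n)$ which agree in each $E(X,e_me_n)$. This is also the formula for the plus construction on $\Op(X)$.
\end{proof}

\subsection{Partite categories}
\begin{Defn}
A \emph{partite category} $\bA$ has a set $I$ of components, objects $A_i\in\C$, and sheaves $A_{ij}\in\Sh$ with maps $\sigma\colon A_{ij}\to A_i$ and $\tau\colon A_{ij}\to A_j$. It has identities $A_i\to A_{ii}$, written $x\mapsto1_x$, and compositions $A_{jk}\times_{A_j}A_{ij}\to A_{ik}$, written $(g,f)\mapsto g\cdot f$, which obey the category axioms.

A \emph{cofunctor} $F\colon\bA\rightsquigarrow\bB$ has a function $i\mapsto Fi$ on components, total maps $F_i\colon B_{Fi}\to A_i$, and maps $F_{ij}\colon A_{ij}\times_{A_i}B_{Fi}\to B_{Fi,Fj}$, written $(f,y)\mapsto F(f,y)$, such that
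\begin{enumerate}[(C1)]
\item $\sigma F(f,y)=y$ and $F_j\tau F(f,y)=\tau f$;
\item $F(1_{F_iy},y)=1_y$;
\item $F(g\cdot f,y)=F(g,\tau F(f,y))\cdot F(f,y)$.
\end{enumerate}
Cofunctors compose by $(HF)(f,z)=H(F(f,H_{Fi}z),z)$, and we obtain a category $\pcat(\C,\Sh)$.
\end{Defn}

Cofunctors are the \emph{comorphisms} of~\cite{HM}. A cofunctor is invertible just when its action on components and all the maps $F_i$ and $F_{ij}$ are so. We call $\bA$ \emph{internal} if each $A_{ij}$ is an object of $\C$ and each source map is carrable. The internal ones form the category $\pcat(\C)$ of~\cite{CG}, and those whose source maps are local homeomorphisms form $\pecat$.

\section{The theory of probes}\label{sec:probes}

\subsection{Probes}
\begin{Defn}
A \emph{class of probes} is a class $\Pb$ of total maps which contains the isomorphisms, is closed under composition, and whose members have pullbacks in $\Pb$ along all total maps. It is \emph{stable} if, for each probe $v\colon V\to Y$ and each $f\colon X\to Y$, total or not, there are a probe $w\colon W\to X$ and a map $m\colon W\to V$ with $vm=fw$ for which
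\begin{equation}\label{eq:stable}
(m,w)\colon W|\bar m\longrightarrow V\times_Y(X|\bar f)\quad\text{is invertible.}
\end{equation}
\end{Defn}

For total $f$, such $w$ and $m$ exist in any class of probes.

\begin{Defn}
A \emph{partial probe} is a sheaf map $U|e\to U\to X$ obtained by restricting a probe. A sheaf map $E\to X$ is \emph{generated by probes} if it is a colimit of partial probes in $\Sh/X$. It is \emph{locally a probe} if $E$ is the union of a small family of open subsheaves, each isomorphic over $X$ to a partial probe.
\end{Defn}

The second property implies the first, since a union of subsheaves is the colimit of those subsheaves and their pairwise intersections.

\begin{Exs}\label{ex:probes}
\begin{enumerate}[(i)]
\item The isomorphisms are a stable class. A total map of $\C$ is locally a probe just when it is a local homeomorphism.
\item In $\Smooth$, the maps isomorphic to projections $\R^n\times X\to X$ are a stable class; in~\eqref{eq:stable} we take $m=1\times f$. We call these the \emph{Euclidean probes}. A smooth map is locally a probe just when it is a submersion.
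\item The carrable maps are a class of probes, by the pasting lemma for pullbacks. If restriction idempotents split in $\C$, then each $X|e\to X$ is a carrable map of $\C$, and so the class is stable. In $\mathrm{Top}_p$, $\mathrm{Loc}_p$ and $\mathrm{Sch}_p$, all total maps are carrable.
\end{enumerate}
\end{Exs}

\subsection{Probed categories}
Fix a class of probes $\Pb$. Recall that $c\colon b\to j$ is \emph{cartesian} for a functor $P$ if, given $f\colon a\to j$ and $k\colon Pa\to Pb$ with $Pc\circ k=Pf$, there is a unique $h\colon a\to b$ with $ch=f$ and $Ph=k$.

\begin{Defn}
A \emph{probed category} is a restriction functor $P\colon\A\to\C$, together with a set of \emph{basic} objects of $\A$ and, for each object $a$, a total cartesian map $c_a\colon a\to|a|$ to a basic object, such that:
\begin{enumerate}[(i)]
\item $c_i=1_i$ when $i$ is basic;
\item each $Pc_a$ is a probe;
\item each probe into $Pi$, for $i$ basic, is isomorphic over $Pi$ to some $Pc_a$ with $|a|=i$.
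\end{enumerate}
It is \emph{complete} if $\A$ is a join restriction category and $P$ is hyperconnected.

A \emph{map} of probed categories is a map $(F,\alpha)$ of $\rcat$ such that, for each $a$, we have $Fc_a=c_{Fa}$ and the naturality square of $\alpha$ at $c_a$ is a pullback. We identify $(F,\alpha)$ with $(F',\alpha')$ if there is a natural isomorphism $\theta\colon F\Rightarrow F'$ which is the identity at basic objects and has $\alpha'\circ Q\theta=\alpha$. This identification respects composition, and we obtain a category $\prb$.
\end{Defn}

The identification serves only to remove the dependence on a choice of pullbacks. For Euclidean probes and a single basic object $0$ lying over $M$, we may take the objects of $\A$ to be the natural numbers, with $n$ lying over $\R^n\times M$. One should then think of a map $n\to0$ as an $n$-parameter family of partial sections.

\begin{Lemma}\label{lem:inv}
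A map $(F,1)\colon\A\to\B$ is invertible in $\prb$ if and only if $F$ is full, faithful and bijective on basic objects.
\end{Lemma}
\begin{proof}
Necessity is clear. For sufficiency, given $b\in\B$ with $|b|=Fi$, use (iii) to choose $Gb\in\A$ with $|Gb|=i$ and an isomorphism $\beta_b\colon PGb\to Qb$ over $Pi$. If $b$ is basic, choose $Gb=i$ and $\beta_b=1$. As $c_b$ and $c_{FGb}$ are cartesian, $\beta_b$ lifts to an isomorphism $\theta_b\colon FGb\to b$ with $c_b\theta_b=c_{FGb}$. Define $G$ on maps by $FGf=\theta_{b'}^{-1}f\theta_b$. Then $(G,\beta)$ is a map of probed categories, and $\theta$ and $F^{-1}(\theta F)$ identify its two composites with $(F,1)$ with identities.
\end{proof}

\subsection{Substitutions}
\begin{Defn}
A map $h\colon a'\to a$ of a probed category is a \emph{substitution} if $|a'|=|a|$ and $c_ah=c_{a'}\bar h$.
\end{Defn}

Substitutions are closed under composition, and include the restriction idempotents and the maps $c_a$. Since $c_a$ is cartesian, for any $e\in\Op(a')$ the functor $P$ gives a bijection
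\begin{equation}\label{eq:lift}
\{\text{substitutions }h\text{ with }\bar h=e\}\cong\{k\colon Pa'\to Pa\mid Pc_a\circ k=P(c_{a'}e)\}.
\end{equation}

\begin{Defn}
For a basic object $i$ and any object $b$, the category $\K(i,b)$ has as objects the maps $f\colon a\to b$ with $|a|=i$. A morphism $f'\to f$ is a substitution $h$ with $fh=f'$ and $\bar h=\ol{f'}$, and the identity on $f$ is $\bar f$. We define a functor $D\colon\K(i,b)\to\Sh$ by
\[
D(f)=Pa|P\bar f\qquad\text{and}\qquad D(h)=Ph.
\]
We say that $\A$ \emph{has generic maps} if, for all basic $i$ and $j$, the category $\K(i,j)$ has a terminal object which is a total map.
\end{Defn}

Note that a morphism $h\colon f'\to f$ satisfies $\bar fh=h\ol{fh}=h$. A generic map is thus a total $g$ through which every $f\in\K(i,j)$ factors by a unique substitution.

\section{The main theorem}\label{sec:main}

\subsection{The right adjoint}
\begin{Defn}
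The \emph{externalisation} $\Phi\bA$ of a partite category $\bA$ is given as follows.
\begin{itemize}
\item Objects are pairs $(i,u)$, where $u\colon U\to A_i$ is a probe. The basic ones are the pairs $(i,1)$, which we denote by $i$.
\item Maps from $(i,u\colon U\to A_i)$ to $(j,v\colon V\to A_j)$ are pairs $(k,s)$ of a map $k\colon U\to V$ of $\C$ and a sheaf map $s\colon U|\bar k\to A_{ij}$, with $\sigma s(x)=u(x)$ and $\tau s(x)=vk(x)$.
\item The composite of $(l,t)$ with $(k,s)$ is $\bigl(lk,\ x\mapsto t(kx)\cdot s(x)\bigr)$.
\item For $e\in\Op(U)$, let $\hat e=(e,\,x\mapsto1_{ux})$. The identity is $\hat1$, and the restriction of $(k,s)$ is $\hat e$ for $e=\bar k$.
\item We set $P(i,u)=U$, $P(k,s)=k$ and $c_{(i,u)}=(u,\,x\mapsto1_{ux})$.
\end{itemize}
\end{Defn}

\begin{Prop}\label{prop:ext}
$\Phi\bA$ is a complete probed category.
\end{Prop}
\begin{proof}
The category axioms follow from those of $\bA$. Composing $(k,s)$ with some $\hat e$, on either side, composes $k$ with $e$ and restricts $s$ accordingly. So the restriction axioms follow from those of $\C$, and $P$ is hyperconnected. Given a compatible family $(k_n,s_n)$, the $k_n$ have a join and the $s_n$ glue, since $A_{ij}$ is a sheaf; this gives the join. Precomposition preserves it, because the two sides of the required equation are comparable and have the same restriction. Finally $c_{(j,v)}(k,s)=(vk,s)$, whence $c_{(j,v)}$ is cartesian.
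\end{proof}

To make $\Phi$ into a functor, and later to find its adjoint, we describe the maps into an externalisation.

\begin{Defn}
A \emph{representation} of a probed category $\A$ in a partite category $\bB$ consists of a function $i\mapsto Gi$ from basic objects to components, total maps $\alpha_i\colon B_{Gi}\to Pi$ and, for each $f\colon a\to b$ with $|a|=i$ and $|b|=j$, a map $\rho_f\colon D(f)\times_{Pi}B_{Gi}\to B_{Gi,Gj}$, such that
\begin{enumerate}[(R1)]
\item $\sigma\rho_f(x,y)=y$ and $\alpha_j\tau\rho_f(x,y)=P(c_bf)(x)$;
\item $\rho_f(x,y)=1_y$ if $f$ is a restriction idempotent or some $c_a$;
\item $\rho_{gf}(x,y)=\rho_g\bigl(Pf(x),\tau\rho_f(x,y)\bigr)\cdot\rho_f(x,y)$ for $x\in D(gf)$.
\end{enumerate}
\end{Defn}

\begin{Lemma}\label{lem:rep}
Maps $\A\to\Phi\bB$ in $\prb$ are in bijection with representations of $\A$ in $\bB$.
\end{Lemma}
\begin{proof}
Let $(G,\alpha)$ be a map. For $|a|=i$, the object $Ga$ is a probe $U_a\to B_{Gi}$, and the pullback condition identifies $U_a$ with $Pa\times_{Pi}B_{Gi}$. Write $Gf=(k_f,\rho_f)$. Since $\alpha_bk_f=Pf\circ\alpha_a$ and $\alpha_b$ is total, the domain of $k_f$ is $D(f)\times_{Pi}B_{Gi}$, and
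\begin{equation}\label{eq:kf}
k_f(x,y)=\bigl(Pf(x),\tau\rho_f(x,y)\bigr).
\end{equation}
Now (R1) says that $(k_f,\rho_f)$ is a map $Ga\to Gb$; (R2) says that $G$ preserves identities, restrictions and the maps $c_a$; and (R3) says that it preserves composition. Conversely, a representation yields a map on choosing the pullbacks $U_a$, with $U_i=B_{Gi}$, and defining $k_f$ by~\eqref{eq:kf}.

Lastly, suppose that $\theta$ identifies two maps. The equations $c_{G'a}\theta_a=c_{Ga}$ and $\alpha'_a\circ P\theta_a=\alpha_a$ force $\theta_a$ to be the canonical comparison $U_a\to U'_a$ paired with identity arrows. This family is natural precisely when the two maps have the same $\rho_f$.
\end{proof}

Given a cofunctor $F\colon\bA\rightsquigarrow\bB$, the formula $\rho_{(k,s)}(x,y)=F(s(x),y)$ defines a representation of $\Phi\bA$ in $\bB$, since (C1)--(C3) give (R1)--(R3). We let $\Phi F$ be the corresponding map. By the pasting lemma for pullbacks, if $\A\to\Phi\bA$ has the representation $\rho$, then its composite with $\Phi F$ has the representation
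\begin{equation}\label{eq:post}
(x,y)\mapsto F\bigl(\rho_f(x,F_{Gi}y),y\bigr).
\end{equation}
Comparing this with the composition of cofunctors, we see that $\Phi$ is a functor $\pcat(\C,\Sh)\to\prb$.

\subsection{The left adjoint}
Call a probed category $\A$ \emph{admissible} if either $\Pb$ is stable or $\A$ has generic maps. In this subsection, $\A$ is admissible.

\begin{Defn}
For basic objects $i$ and $j$, let $A_i=Pi$, and let $A_{ij}$ be the colimit of $D\colon\K(i,j)\to\Sh$. For any $f\colon a\to b$ with $|a|=i$ and $|b|=j$, we write $[f]\colon D(f)\to A_{ij}$ for the coprojection at $c_bf$. We define $\sigma$ and $\tau$ by $\sigma[f](x)=Pc_a(x)$ and $\tau[f](x)=P(c_bf)(x)$.
\end{Defn}

If $h$ is a substitution, then
\begin{equation}\label{eq:subst}
[fh](x)=[f](Ph(x))\qquad\text{and}\qquad[hf](x)=[f](x)
\end{equation}
whenever the left sides are defined. The first equation holds because $h\ol{fh}$ is a morphism $c_bfh\to c_bf$. For the second, take $f\colon a\to b$ and $h\colon b\to b'$. Then $c_{b'}hf=c_b\bar hf=c_bf\ol{hf}$, and the first equation applies.

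In the \'etale case, composable pairs of arrows are covered by composable pairs of sections. The next lemma is the replacement for this fact.

\begin{Lemma}\label{lem:key}
Let $|b|=j$. The maps $(Pf,[f])\colon D(f)\to Pb\times_{Pj}A_{ij}$, for $f\in\K(i,b)$, form a colimit cocone.
\end{Lemma}
\begin{proof}
Composition with $c_b$ is a functor $\K(i,b)\to\K(i,j)$. Suppose first that $\Pb$ is stable. We will show that this functor has a right adjoint $R$.

\textbf{Construction of $R$}. Given $f\colon a\to j$ in $\K(i,j)$, apply~\eqref{eq:stable} to the probe $Pc_b$ and the map $Pf$, obtaining $w\colon W\to Pa$ and $m\colon W\to Pb$. As $Pc_a\circ w$ is a probe, we may assume that it equals $Pc_d$, where $|d|=i$. By~\eqref{eq:lift}, $w=P\ell$ for a total substitution $\ell\colon d\to a$. Since $c_b$ is cartesian, there is a unique $Rf\colon d\to b$ with $c_b\,Rf=f\ell$ and $P(Rf)=m$. Let $\epsilon_f=\ell\,\ol{f\ell}$, a morphism $c_b\,Rf\to f$. By~\eqref{eq:stable}, the map
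\begin{equation}\label{eq:DR}
(P(Rf),P\epsilon_f)\colon D(Rf)\longrightarrow Pb\times_{Pj}D(f)\quad\text{is invertible.}
\end{equation}

\textbf{$\epsilon_f$ is universal}. Let $g\colon a'\to b$ be in $\K(i,b)$, and let $h\colon c_bg\to f$ be a morphism, so that $\bar h=\bar g$. By~\eqref{eq:DR} there is a unique $n\colon D(g)\to D(Rf)$ with $mn=Pg$ and $wn=Ph$. We have $Pc_d\circ n=P(c_ah)=P(c_{a'}\bar g)$, and so by~\eqref{eq:lift} $n=Pk$ for a unique substitution $k$ with $\bar k=\bar g$. The maps $\ell k$ and $h$ have the same image under $P$ and the same composite with $c_a$, and so are equal. In the same way, using $c_b$, we get $Rf\circ k=g$. Thus $k$ is a morphism $g\to Rf$ with $\epsilon_fk=\ell k=h$. Any other such morphism has $P$-image $n$ and restriction $\bar g$, and so equals $k$.

\textbf{Conclusion}. A right adjoint is a final functor, so it is enough to show that our cocone becomes colimiting when restricted along $R$. By~\eqref{eq:DR}, which is natural in $f$, the restricted cocone is the pullback along $Pc_b$ of the colimit cocone defining $A_{ij}$. It is therefore colimiting.

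Suppose instead that $\A$ has generic maps, and let $f$ be terminal in $\K(i,j)$ and total. The construction of $Rf$ then needs only a pullback along a total map, and the universal property shows that $Rf$ is terminal in $\K(i,b)$. The claim now reduces to~\eqref{eq:DR}.
\end{proof}

\begin{Prop}\label{prop:psi}
There is a unique partite category $\Psi\A$ with the above objects of objects, objects of arrows, sources and targets, in which $1_x=[1_i](x)$ and
\begin{equation}\label{eq:comp}
[g](Pf(x))\cdot[f](x)=[gf](x)
\end{equation}
for all composable $f$, $g$ in $\A$ and all $x\in D(gf)$.
\end{Prop}
\begin{proof}
We proceed in three stages.

\textbf{Composition is well-defined}. Since $[g]$ is unchanged when we replace $g$ by its composite with a structure map, it is enough to consider $g\colon b\to k$ in $\K(j,k)$. Pulling back Lemma~\ref{lem:key} along $D(g)\subseteq Pb$ exhibits $D(g)\times_{Pj}A_{ij}$ as the colimit of the $D(gf)$ for $f\in\K(i,b)$. By~\eqref{eq:subst} the maps $[gf]$ form a cocone. So there is a unique $\mu_g\colon D(g)\times_{Pj}A_{ij}\to A_{ik}$ with $\mu_g(Pf(x),[f](x))=[gf](x)$. For a morphism $h\colon g'\to g$ and $x\in D(g'f)$, we have by~\eqref{eq:subst} that
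\[
\mu_g\bigl(Ph\,Pf(x),[f](x)\bigr)=\mu_g\bigl(P(hf)(x),[hf](x)\bigr)=[g'f](x),
\]
and so $\mu_g\circ(Ph\times1)=\mu_{g'}$. Hence the $\mu_g$ induce a unique map out of their colimit $A_{jk}\times_{Pj}A_{ij}$.

\textbf{Composable strings come locally from $\A$}. Let $(\delta,\gamma)$ be a composable pair of elements. Locally $\delta=[g](z)$ for some $g\colon b\to k$ and $z\in Pb$. By Lemma~\ref{lem:key}, locally $(z,\gamma)=(Pf(x),[f](x))$ for some $f$ and $x$. So each composable pair is locally of the form in~\eqref{eq:comp}. Applying the lemma once more, each composable triple is locally of the form $\bigl([h](P(gf)x),\,[g](Pf(x)),\,[f](x)\bigr)$.

\textbf{The axioms hold}. They may be checked locally. By the previous stage and~\eqref{eq:comp}, composites have the right source and target, and both bracketings of a triple equal $[hgf](x)$. For $f\colon a\to j$, the left unit law is~\eqref{eq:comp} for the pair $(1_j,f)$. The right unit law is~\eqref{eq:comp} for $(f,1_a)$, since $[1_a](x)=[c_a](x)=[1_i](Pc_a(x))$ by~\eqref{eq:subst}.
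\end{proof}

Taking $Gi=i$, $\alpha_i=1$ and $\rho_f(x,y)=[f](x)$ gives a representation of $\A$ in $\Psi\A$. The corresponding map $\eta\colon\A\to\Phi\Psi\A$ sends $a$ to $(|a|,Pc_a)$ and $f$ to $(Pf,[f])$, and commutes strictly with the functors to $\C$.

\begin{Prop}\label{prop:univ}
Each map $\A\to\Phi\bB$ is $\Phi F\circ\eta$ for a unique cofunctor $F\colon\Psi\A\rightsquigarrow\bB$.
\end{Prop}
\begin{proof}
Let $(G,\alpha,\rho)$ be the representation of the given map. By~\eqref{eq:post}, we must show there is a unique cofunctor with $Fi=Gi$, $F_i=\alpha_i$ and
\begin{equation}\label{eq:F}
F([f](x),y)=\rho_f(x,y)\qquad\text{for all $f$.}
\end{equation}
By (R2) and (R3) we have $\rho_{c_bf}=\rho_f$, so it suffices to impose~\eqref{eq:F} for $f\in\K(i,j)$. For a substitution $h\colon a'\to a$, the same equation gives $\rho_h=\rho_{c_ah}=\rho_{c_{a'}\bar h}=\rho_{\bar h}$, whose values are identities. Hence $\rho_{fh}(x,y)=\rho_f(Ph(x),y)$, and the $\rho_f$ form a cocone under the diagram $D(f)\times_{Pi}B_{Gi}$. Its colimit is $A_{ij}\times_{Pi}B_{Gi}$, so there is a unique $F_{ij}$ satisfying~\eqref{eq:F}. Now (C1) and (C2) follow from (R1) and (R2). Axiom (C3) follows from (R3), because composable pairs are locally as in~\eqref{eq:comp}.
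\end{proof}

\subsection{The fixpoints}
\begin{Prop}\label{prop:unit}
For admissible $\A$, the unit $\eta\colon\A\to\Phi\Psi\A$ is invertible if and only if $\A$ is complete. In that case, for $|a|=i$, each map $Pa|d\to A_{ij}$ over $Pi$ is $[f]$ for a unique $f\colon a\to j$.
\end{Prop}
\begin{proof}
If $\eta$ is invertible, it is full and faithful over $\C$, and $\A$ is complete because $\Phi\Psi\A$ is. Conversely, let $\A$ be complete. We first prove the last sentence of the statement.

Let $E$ be the colimit of $D\colon\K(i,j)\to\Sh$ computed in presheaves, and let $e\in\Op(a)$. An element of $E(Pa,Pe)$ lying over $P(c_ae)$ is represented by a pair $(f',k)$, where $f'\colon a'\to j$ is in $\K(i,j)$ and $k\colon Pa|Pe\to D(f')$ is a map over $Pi$. By~\eqref{eq:lift}, $k=Ph$ for a unique substitution $h$ with $\bar h=e$. As $k$ lands in $D(f')$ we have $P\ol{f'h}=Pe$, and so $\ol{f'h}=e$ by hyperconnectedness. The map $f'h$ is unchanged if we move $(f',k)$ along a morphism of $\K(i,j)$. Moreover $h$ is a morphism $f'h\to f'$, so that $(f',k)$ and $(f'h,Pe)$ represent the same element. Thus the fibre of $E(Pa,Pe)$ over $P(c_ae)$ is
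\[
\{f\colon a\to j\mid\bar f=e\},
\]
naturally in $e$. Since $\A$ has joins, these sets form a sheaf on $\Op(a)\cong\Op(Pa)$. Sheafification preserves pullbacks and, by Lemma~\ref{lem:sheafify}, commutes with restriction to $\Op(Pa)$. So $A_{ij}$ has the same fibres as $E$, as claimed.

This says that $\eta$ is bijective on maps with basic codomain. Since each $c_b$ and each $\eta c_b$ is cartesian, $\eta$ is then full and faithful. It is bijective on basic objects, and so is invertible by Lemma~\ref{lem:inv}.
\end{proof}

\begin{Prop}\label{prop:counit}
If $\Phi\bA$ is admissible, the counit $\varepsilon\colon\Psi\Phi\bA\rightsquigarrow\bA$ is invertible if and only if each source map of $\bA$ is generated by probes.
\end{Prop}
\begin{proof}
The source maps of $\Psi\Phi\bA$ are generated by probes, by construction; this gives one direction. For the other, note that $\varepsilon$ is the identity on components and objects, and that by~\eqref{eq:F} we have $\varepsilon_{ij}\circ[(k,s)]=s$. Applying Proposition~\ref{prop:unit} to $\Phi\bA$, we see that composition with $\varepsilon_{ij}$ is a bijection on maps over $A_i$ out of any partial probe. It is therefore a bijection on maps out of any colimit of partial probes. If $A_{ij}$ is such a colimit, then both ends of $\varepsilon_{ij}$ are, and $\varepsilon_{ij}$ is invertible by the Yoneda lemma.
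\end{proof}

An adjunction is \emph{Galois} if its unit is invertible at each value of the right adjoint. Combining Propositions~\ref{prop:ext}, \ref{prop:univ}, \ref{prop:unit} and~\ref{prop:counit}, we have proved:

\begin{Thm}\label{thm:main}
Let $\Pb$ be a stable class of probes in a join restriction category $\C$. The functor $\Phi\colon\pcat(\C,\Sh)\to\prb$ has a left adjoint $\Psi$, and the adjunction is Galois. It restricts to an equivalence between the partite categories whose source maps are generated by probes and the complete probed categories.
\end{Thm}

\section{Internal categories}\label{sec:rep}

We now ask when $\Psi\A$ is internal to $\C$. There are two answers, according as its source maps are to be probes, or only locally so.

\subsection{Generic maps}
\begin{Thm}\label{thm:all}
Let $\Pb$ be any class of probes in a join restriction category $\C$. Then $\Phi$ is an equivalence from the partite internal categories whose source maps are probes to the complete probed categories with generic maps. When $\Pb$ is the class of carrable maps, the former category is the whole of $\pcat(\C)$.
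\end{Thm}
\begin{proof}
If $\sigma\colon A_{ij}\to A_i$ is a probe, then $(\tau,1_{A_{ij}})\colon(i,\sigma)\to j$ is a generic map of $\Phi\bA$. Indeed, $(k,s)\colon(i,u)\to j$ factors through it by the substitution lying over $s$, and by no other. So if all source maps are probes, then $\Phi\bA$ is admissible, and the counit at $\bA$ is invertible by Proposition~\ref{prop:counit}.

Conversely, let $\A$ be complete with generic maps. If $g\colon a\to j$ is terminal in $\K(i,j)$ and total, then $A_{ij}\cong D(g)=Pa$, with source map the probe $Pc_a$. So $\Psi\A$ is of the stated kind, and the unit is invertible by Proposition~\ref{prop:unit}. The adjunction of Proposition~\ref{prop:univ} is thus an equivalence between the two categories.
\end{proof}

In particular, this applies to all topological categories, all localic categories and all categories internal to schemes.

\subsection{Charts}
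In this subsection $\Pb$ is stable and $\A$ is complete.

\begin{Defn}
A map $g\colon b\to j$ in $\K(i,j)$ is a \emph{chart} if one can assign to each $f\colon a\to j$ in $\K(i,j)$ a substitution $g\bs f\colon a\to b$, in such a way that
\begin{enumerate}[(i)]
\item $g\,(g\bs f)=f\,\ol{g\bs f}$;
\item $g\bs g=\bar g$;
\item $g\bs(fh)=(g\bs f)\,h$ for every substitution $h$.
\end{enumerate}
We say that $\A$ \emph{has atlases} if each $\K(i,j)$ contains a small set of charts such that $\bigvee_g\ol{g\bs f}=\bar f$ for all $f$.
\end{Defn}

One should read $g\bs f$ as the coordinates of $f$ in the chart $g$. Taking $h=\bar f$ in (iii) gives $\ol{g\bs f}\leqslant\bar f$.

\begin{Prop}\label{prop:chart}
A map $g$ is a chart if and only if $[g]\colon D(g)\to A_{ij}$ is an isomorphism onto an open subsheaf. Further, $\A$ has atlases if and only if each source map of $\Psi\A$ is locally a probe.
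\end{Prop}
\begin{proof}
Let $g\colon b\to j$ be a chart. Setting $L(X,e)=\{k\colon X\to Pb\mid\bar k\leqslant e\}$ defines a sheaf, since $\C$ has joins, and it contains $Pb$ as an open subsheaf. By (iii), the maps $P(g\bs f)\colon D(f)\to L$ form a cocone, and so induce $r\colon A_{ij}\to L$. The subsheaf $E=r^{-1}(Pb)$ is open, and $[f]^{-1}(E)=D(g\bs f)$. By (ii), $r[g]$ is the inclusion of $D(g)$; so $[g]$ is monic and lands in $E$. By (i) and~\eqref{eq:subst}, the restriction of $[f]$ to $D(g\bs f)$ factors through $[g]$. These restrictions cover $E$, whence $D(g)\cong E$.

Conversely, if $[g]$ is an isomorphism onto an open subsheaf, then $[g]^{-1}[f]$ is defined on an open part of $Pa$. It is thus a map $Pa\to Pb$ of $\C$ lying over $Pi$. By hyperconnectedness and~\eqref{eq:lift}, it is the image of a unique substitution $g\bs f$. Conditions (ii) and (iii) follow from this uniqueness and~\eqref{eq:subst}. The two sides of (i) have the same image under $[-]$, and so are equal by Proposition~\ref{prop:unit}.

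Finally, Proposition~\ref{prop:unit} shows that every map over $Pi$ from a partial probe to $A_{ij}$ is isomorphic to some $[g]$. A set of charts covers $A_{ij}$ just when its inverse image covers each $D(f)$, which is the condition $\bigvee_g\ol{g\bs f}=\bar f$.
\end{proof}

Say that $\C$ \emph{has $\Pb$-glueings} if, whenever $E\to X$ is locally a probe, $E$ is isomorphic to an object of $\C$. The categories $\mathrm{Top}_p$, $\mathrm{Loc}_p$, $\mathrm{Sch}_p$ and $\Smooth$ have $\Pb$-glueings for every $\Pb$, by the usual glueing of objects along open parts.

\begin{Thm}\label{thm:atlas}
The functor $\Phi$ is a full and faithful embedding of the partite internal categories whose source maps are locally probes into the complete probed categories with atlases. It is an equivalence between these if and only if $\C$ has $\Pb$-glueings.
\end{Thm}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:chart}. Suppose that $\C$ has $\Pb$-glueings and that $\A$ has atlases. The source maps of $\Psi\A$ are locally probes, and so are their pullbacks along total maps. All of these therefore lie in $\C$, so that $\Psi\A$ is internal; and $\A\cong\Phi\Psi\A$.

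Conversely, let $p\colon E\to X$ be locally a probe. There is a partite category $\bA$ with components $0$ and $1$ in which $A_0=A_1=A_{00}=A_{11}=X$, the sheaf $A_{10}$ is initial, and $A_{01}=E$ with $\sigma=\tau=p$. Then $\Phi\bA$ has atlases. If $\Phi\bA\cong\Phi\bB$ for an internal $\bB$ of the stated kind, then $\bA\cong\bB$ by Theorem~\ref{thm:main}, and so $E$ is isomorphic to an object of $\C$.
\end{proof}

\subsection{The \'etale case}
\begin{Cor}\label{cor:etale}
For every join restriction category $\C$, taking partial sections gives a full and faithful functor $\pecat\to\hcon$. It is an equivalence if and only if $\C$ has local glueings.
\end{Cor}
\begin{proof}
Let $\Pb$ be the class of isomorphisms. Declaring all objects basic embeds $\rcat$ fully into $\prb$. By Lemma~\ref{lem:inv}, each probed category is isomorphic to its full subcategory of basic objects, and so $\rcat\simeq\prb$. Under this equivalence, $\Phi$ is the functor of~\cite{CG}.

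Let $\A$ be complete with all objects basic. Its substitutions are the restriction idempotents, and every $g$ is a chart, with
\[
g\bs f=\bigvee\{e\leqslant\bar f\bar g\mid fe=ge\}.
\]
So if $\A$ is locally small, it has atlases. The converse also holds, since $f$ is determined by its coordinates in an atlas.

By Theorem~\ref{thm:atlas}, it remains to see that $\Pb$-glueings are local glueings. A local atlas $\varphi$ on $X$ gives an equivalence relation $\sum_{m,n}X|\varphi_{mn}$ on $\sum_nX|\varphi_{nn}$. Its quotient $E_\varphi$ is covered by the subsheaves $X|\varphi_{nn}$, whose pairwise intersections are the $X|\varphi_{mn}$; they are open, since openness can be tested on a cover. Conversely, every $E\to X$ which is locally a probe is some $E_\varphi$, where $\varphi$ records the intersections of the given cover. Now let $p\colon A\to X$ be total. The open embeddings $X|e\to A$ over $X$ are the partial inverses of partial isomorphisms $p_n\leqslant p$. They cover $A$ just when $\bigvee p_n=p$, and two of them meet over $p_np_m^*$. So $A\cong E_\varphi$ over $X$ just when $p$ is a glueing of $\varphi$.
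\end{proof}

The `if' part of this corollary is~\eqref{eq:CG}. Its proof also explains why no representability condition appears there: for invertible probes, atlases exist automatically.

\section{The groupoid case}\label{sec:gpd}

A partite category is a \emph{groupoid} if every element of every $A_{ij}$ has an inverse. Inverses are unique, so it is enough that they exist locally.

\begin{Defn}
A complete probed category is \emph{groupoidal} if, for each $f\colon a\to j$ with $j$ basic, $\bar f$ is the join of those $e\leqslant\bar f$ for which there are maps $k\colon a\to b$ and $g\colon b\to|a|$ with $|b|=j$, $c_bk=fe$ and $gk=c_ae$.
\end{Defn}

\begin{Prop}\label{prop:gpd}
An admissible complete $\A$ is groupoidal if and only if $\Psi\A$ is a groupoid.
\end{Prop}
\begin{proof}
Given $e$, $k$ and $g$ as in the definition and $x\in D(e)$, equation~\eqref{eq:comp} shows that $[g](Pk(x))\cdot[f](x)=[c_a](x)$, which is an identity. So if $\A$ is groupoidal, every arrow locally has a left inverse. That left inverse locally has one too, and so every arrow is locally invertible.

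Conversely, let $\Psi\A$ be a groupoid, and let $i=|a|$. There is a cover $\bar f=\bigvee e$ such that, on each $D(e)$, the map $x\mapsto[f](x)^{-1}$ has the form $[g]\circ m$ for some $g\colon b\to i$ in $\K(j,i)$ and $m\colon D(e)\to D(g)$. Taking sources gives $Pc_b\circ m=P(fe)$. So there is $k\colon a\to b$ with $Pk=m$ and $c_bk=fe$. By~\eqref{eq:comp} we have $[gk]=[c_ae]$, whence $gk=c_ae$ by Proposition~\ref{prop:unit}.
\end{proof}

Each of our equivalences therefore restricts to groupoids. From Theorem~\ref{thm:atlas} and Example~\ref{ex:probes}(ii) we obtain, with no separation conditions on manifolds:

\begin{Cor}\label{cor:lie}
For the Euclidean probes in $\Smooth$, the category of Lie groupoids and comorphisms is equivalent to the category of groupoidal complete probed categories with atlases and with one basic object.
\end{Cor}

\section{Lie groupoids as abstract pseudogroups}\label{sec:lie}

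We now discard all of $\Phi G$ except the partial automorphisms of the single object $\R\times M\to M$, and discard the functor to $\Smooth$ as well.

\subsection{The embedding}
In this section, the base $M$ of a Lie groupoid $G\rightrightarrows M$ is Hausdorff and of constant dimension; $G$ need not be Hausdorff. We write $\mathrm{LieGpd}_c$ for the category of these and their cofunctors. A \emph{partial bisection} is a partial section $b$ of $\sigma$ for which $\tau b$ is a diffeomorphism onto an open set.

We need two standard facts. First, every arrow lies on a partial bisection, since the kernels of $D\sigma$ and $D\tau$ there have a common complement. Second, limits in a source fibre are unique. Indeed, if $g_n\to g$ and $g_n\to g'$ in $\sigma^{-1}(x)$, then $\tau g=\tau g'$, and the constant sequence $g_n^{-1}\cdot g_n=1_x$ converges to $g^{-1}\cdot g'$; as points of $G$ are closed, $g=g'$.

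\begin{Defn}
A \emph{family} is a partial smooth map $s\colon\R\times M\rightharpoonup G$ with $\sigma s(t,x)=x$. The elements of $B(G)$ are pairs $\beta=(\kappa,s)$ of a smooth real function $\kappa$ and a family $s$ on the same open set, such that $\pi\beta=(\kappa,\tau s)$ is a partial diffeomorphism of $\R\times M$. They compose as partial bisections of the product of $G$ with the pair groupoid of $\R$. We call $(\kappa,s)$ \emph{vertical} if all values of $s$ are identities. The vertical elements in which $\kappa$ depends only on $t$ give a homomorphism $\I(\R)\to B(G)$.
\end{Defn}

Let $\mathrm{PsGrp}$ be the category of join inverse monoids, also called abstract complete pseudogroups, and monoid homomorphisms preserving joins. A cofunctor $F\colon G\rightsquigarrow H$ with base map $\phi\colon N\to M$ induces a map $B(G)\to B(H)$ of $\mathrm{PsGrp}$ under $\I(\R)$. It is the restriction of $\Phi F$, and is given by
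\[
B(F)(\kappa,s)(t,y)=\bigl(\kappa(t,\phi y),\,F(s(t,\phi y),y)\bigr).
\]

\begin{Thm}\label{thm:rigid}
The functor $B\colon\mathrm{LieGpd}_c\to\I(\R)/\mathrm{PsGrp}$ is full and faithful.
\end{Thm}

For the rest of the section, fix $G\rightrightarrows M$, $H\rightrightarrows N$ and a map $\Theta\colon B(G)\to B(H)$ under $\I(\R)$. For smooth functions $a$ and $\lambda\neq0$ on an open set of $M$, we write $T_a$ and $L_\lambda$ for the vertical elements with $\kappa=t+a(x)$ and $\kappa=\lambda(x)t$.

\subsection{The base map and the vertical elements}
\begin{Lemma}\label{lem:base}
There is a unique smooth $\phi\colon N\to M$ such that, for all $\beta\in B(G)$, we have $\pi\beta\circ(1\times\phi)=(1\times\phi)\circ\pi\Theta\beta$ as partial maps.
\end{Lemma}
\begin{proof}
The idempotents of $B(G)$ are the identities $e_U$ on open sets $U\subseteq\R\times M$. On these, $\Theta$ is a frame homomorphism. Since Hausdorff spaces are sober, $\Theta e_U=e_{\psi^{-1}U}$ for a unique continuous $\psi\colon\R\times N\to\R\times M$. As $\beta^*e_U\beta=e_{(\pi\beta)^{-1}U}$, the partial maps $\pi\beta\circ\psi$ and $\psi\circ\pi\Theta\beta$ have the same inverse images of open sets, and so are equal. Taking for $\beta$ the idempotents of $\I(\R)$, and then the translations, shows that $\psi=1\times\phi$. The first component of $\Theta T_a$ is now $t+a(\phi y)$. So $a\phi$ is smooth for every locally defined smooth $a$, and $\phi$ is smooth.
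\end{proof}

Thus $\Theta(\kappa,s)$ has first component $\kappa(t,\phi y)$. We write its second component as $\beta^\Theta(t,y)\in H$. Since $\Theta(\beta e_U)=\Theta\beta\,\Theta e_U$, this arrow depends only on $y$ and the germ of $\beta$ at $(t,\phi y)$.

\begin{Lemma}\label{lem:vert}
$\Theta$ sends vertical elements to vertical elements.
\end{Lemma}
\begin{proof}
Call a vertical germ $v$ at $(t,x)$ \emph{good} if $v^\Theta(t,y)=1_y$ for all $y\in\phi^{-1}(x)$. Good germs are closed under composition and inversion, and include those from $\I(\R)$. Also, if $v$ and $w$ are vertical germs fixing $(t,x)$ and $v$ is good, then $wvw^{-1}$ is good. Indeed, $\Theta w$ permutes the points $(t,y)$ with $\phi y=x$, and $\Theta v$ is the identity arrow at all of them. We show in stages that every vertical germ is good.

\textbf{The germs of $T_a$ are good}. Since $T_a$ commutes with constant translations, $T_a^\Theta(t,y)$ is independent of $t$; call it $h(y)$. From $L_2T_aL_2^{-1}=T_aT_a$ we get $h(y)=h(y')\cdot h(y)$, where $y'=\tau h(y)$. Hence $h(y')=1_{y'}$. Since $\phi y'=\phi y$, the injective map $\pi\Theta T_a$ takes the same value at $(t,y)$ and $(t,y')$. So $y=y'$ and $h(y)=1_y$.

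\textbf{The germs of $L_\lambda$ at $t=0$ are good}. For $t>0$ we have $L_\lambda=\pm\exp\circ\,T_{\log|\lambda|}\circ\log$, so the germs at $t=1$ are good. Now use $L_\lambda=T_{-\lambda}L_\lambda T_1$.

\textbf{Flat germs are good}. Let $u$ be a vertical germ at $(0,x_0)$ which agrees with the identity to infinite order along $t=0$. Let $u'$ equal $u$ for $t\geqslant0$ and the identity for $t\leqslant0$; it is again a smooth vertical germ. For $\phi y=x_0$ and $t$ small, the curve $t\mapsto u'^{\,\Theta}(t,y)$ equals $1_y$ when $t<0$ and $u^\Theta(t,y)$ when $t>0$. Since limits in a source fibre are unique, $u^\Theta(0,y)=1_y$.

\textbf{All germs are good}. A vertical germ at $(t_0,x_0)$ can be written as $T_aL_\lambda vT_{-t_0}$, where $v$ has first component $t+O(t^2)$. So it is enough to treat $v$. Put $m=L_{1/2}$ and $f=vm$, with Taylor series $t/2+\sum_{n\geqslant2}a_n(x)t^n$ in $t$. We linearise $f$ formally, by solving $fw=wm$ for a series $w=t+\sum_{n\geqslant2}w_n(x)t^n$. The coefficient of $t^n$ expresses $(2^{-n}-2^{-1})w_n$ as a polynomial in $a_2,\dots,a_n$ and $w_2,\dots,w_{n-1}$, so there is a solution with smooth coefficients. By Borel's lemma~\cite[Theorem~1.2.6]{Hor}, any such series is the Taylor series in $t$ of a smooth function near $(0,x_0)$, and this gives a vertical germ $w$. Then $u=w^{-1}fwm^{-1}$ is flat, and
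\[
v=(wuw^{-1})(wmw^{-1})m^{-1}
\]
is a product of good germs.
\end{proof}

\subsection{Homomorphisms act pointwise}
Call a family $s$ \emph{regular} at a point if $\tau s$ is a submersion there. Near such a point there is a $\kappa$ with $(\kappa,s)\in B(G)$. Two choices of $\kappa$ differ by composition with a vertical element. So by Lemma~\ref{lem:vert}, the arrow $s^\Theta(t,y)=(\kappa,s)^\Theta(t,y)$ is independent of $\kappa$, and it is smooth in $(t,y)$. By the same lemma, for a vertical $v$ with first component $\kappa$,
\begin{equation}\label{eq:repar}
(s\circ\pi v)^\Theta(t,y)=s^\Theta(\kappa(t,\phi y),y).
\end{equation}
A partial bisection $b$ of $G$ is a regular family which is constant in $t$. Applying~\eqref{eq:repar} to translations shows that $b^\Theta(t,y)$ is independent of $t$, and we write it as $b^\Theta(y)$. The next lemma extends~\eqref{eq:repar} to substitutions which forget the parameter.

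\begin{Lemma}\label{lem:diag}
Let $s$ be a family and $a$ a smooth function, such that $b(x)=s(a(x),x)$ is a partial bisection near $x_0$. Then $s$ is regular at $(a(x_0),x_0)$, and $s^\Theta(a(x_0),y)=b^\Theta(y)$ whenever $\phi y=x_0$.
\end{Lemma}
\begin{proof}
Regularity is clear. Choose a smooth $\chi\colon\R\to\R$ which vanishes for $t\leqslant0$ and has positive derivative for $t>0$. The family $s'(t,x)=s(a(x)+\chi(t),x)$ is regular near $(0,x_0)$. For small $t<0$ we have $s'^{\,\Theta}(t,y)=b^\Theta(y)$. For small $t>0$ we have $s'^{\,\Theta}(t,y)=s^\Theta(a(x_0)+\chi(t),y)$ by~\eqref{eq:repar}. Now let $t\to0$.
\end{proof}

\begin{Lemma}\label{lem:point}
If $b_0$ and $b_1$ are partial bisections with $b_0(x_0)=b_1(x_0)$, then $b_0^\Theta(y)=b_1^\Theta(y)$ whenever $\phi y=x_0$.
\end{Lemma}
\begin{proof}
Choose coordinates centred at $b_0(x_0)$ in which $\sigma$ is the projection $\R^r\times\R^n\to\R^n$. Sections through this point are then maps $b\colon\R^n\rightharpoonup\R^r$ with $b(0)=0$. Such a $b$ is a bisection near $0$ just when $\delta(Db(0))\neq0$, where $\delta(J)=\det(\partial_x\tau+\partial_z\tau\,J)$ is a polynomial in the matrix $J$, and $(z,x)$ are the coordinates.

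For $\nu=0,1$ and a matrix $J$, let $J_\nu^m$ have the first $m$ columns of $J$ and the remaining columns of $Db_\nu(0)$. The polynomial $\prod_{m=0}^n\delta(J_\nu^m)$ does not vanish at $J=Db_\nu(0)$. So we can choose one $J$ at which neither of these two polynomials vanishes. Let $b(x)=Jx$. It suffices to prove that $b_\nu^\Theta(y)=b^\Theta(y)$ for each $\nu$.

By Hadamard's lemma, $b-b_\nu=\sum_lx_lg_l(x)$ for smooth maps $g_l$. The partial sum $b^m=b_\nu+\sum_{l\leqslant m}x_lg_l$ has derivative $J_\nu^m$ at $0$, and so is a bisection near $0$. The family $s(t,x)=b^{m-1}(x)+t\,g_m(x)$ yields $b^{m-1}$ on substituting $t=0$, and $b^m$ on substituting $t=x_m$. Both substitutions vanish at $x_0$. So Lemma~\ref{lem:diag} gives $(b^{m-1})^\Theta(y)=s^\Theta(0,y)=(b^m)^\Theta(y)$. As $b^0=b_\nu$ and $b^n=b$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For $g\in G$ and $y\in N$ with $\sigma g=\phi y$, define $F(g,y)=b^\Theta(y)$, where $b$ is any partial bisection through $g$. This is well-defined by Lemma~\ref{lem:point}. Any cofunctor inducing $\Theta$ must have base map $\phi$ and be given by this formula, and so $B$ is faithful. Axiom (C1) holds by Lemma~\ref{lem:base}, and (C2) and (C3) hold because $\Theta$ is a monoid homomorphism.

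\textbf{$F$ induces $\Theta$}. Let $s$ be regular at $(t_0,x_0)$. The kernel of $D(\tau s)$ there is a line. Choose a function $a$ with $a(x_0)=t_0$ whose graph is transverse to this line. Then $s(a(x),x)$ is a bisection near $x_0$, and Lemma~\ref{lem:diag} gives
\begin{equation}\label{eq:value}
s^\Theta(t_0,y)=F(s(t_0,\phi y),y)\qquad\text{whenever }\phi y=x_0.
\end{equation}
The family $s$ in any $(\kappa,s)\in B(G)$ is everywhere regular, so that $\Theta$ is given by the formula for $B(F)$.

\textbf{$F$ is smooth}. Fix $g\colon x_0\to x_1$ and a partial bisection $b$ through $g$. Choose families $s_1,\dots,s_r$ near $(0,x_1)$ with $s_l(0,x)=1_x$, whose velocities $\partial_ts_l(0,x_1)$ form a basis of the kernel of $D\sigma$. These families are regular near $(0,x_1)$. Define maps $\gamma_l\colon\R^r\times M\rightharpoonup G$ by
\[
\gamma_0=b(x)\qquad\text{and}\qquad\gamma_l=s_l(t_l,\tau\gamma_{l-1})\cdot\gamma_{l-1}.
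\]
Then $\gamma_r$ is a map over $M$. Its partial derivatives in the $t_l$ at $(0,x_0)$ are the right translates by $g$ of the chosen basis, and so it is a local diffeomorphism there. Hence $(t,y)\mapsto(\gamma_r(t,\phi y),y)$ parametrises a neighbourhood in $G\times_MN$ of each $(g,y)$. Put $h_l(t,y)=F(\gamma_l(t,\phi y),y)$. Then $h_0=b^\Theta(y)$, and by (C3) and~\eqref{eq:value} we have $h_l=s_l^\Theta(t_l,\tau h_{l-1})\cdot h_{l-1}$. By induction $h_r$ is smooth, and so $F$ is smooth.
\end{proof}

\begin{Rk}
Neither the parameter nor the map from $\I(\R)$ can be omitted.

Without the parameter, we have seen that non-isomorphic Lie groups can have isomorphic pseudogroups. Fullness fails even for homomorphisms which preserve smooth families. The partial bisections of the bundle of groups $\R\times\R\to\R$ are the partial smooth functions, and differentiation is an endomorphism of this pseudogroup which comes from no cofunctor.

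Without the map from $\I(\R)$, the assignment $\kappa\mapsto(\kappa,\log|\kappa'|)$ is a homomorphism $B(1)\to B(\R)$ which comes from no cofunctor between the trivial group and the Lie group $\R$.
\end{Rk}

\end{document}
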